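\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{A sharp bound for equiangular lines with base size $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoshino completed the proof of the Lemmens--Seidel conjecture by showing that a set of equiangular lines in dimension $d$ with common angle $\arccos(1/5)$ and base size $5$ has at most $\max\{276,\lfloor(4d+36)/3\rfloor\}$ lines.
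We improve this bound to $\max\{185,\lfloor 4d/3\rfloor-1\}$, which is the exact maximum for every $d\geq140$.
In fact, we show that every such set with more than $185$ lines comes from a graph with largest eigenvalue at most $2$.
The proof needs no computer.
We also show that $185$ cannot be replaced by a number less than $101$; the best constant is left open.
\end{abstract}

\maketitle

\section{Introduction}
Lines through the origin of a Euclidean space are called \emph{equiangular} when all pairs of them meet at one common angle.
Let $N_\alpha(d)$ be the largest number of such lines in dimension $d$ with common angle $\arccos(\alpha)$.
In 1973, Lemmens and Seidel~\cite{LS} determined $N_{1/3}(d)$ and conjectured that
\[
N_{1/5}(d)=\max\{276,\lfloor(3d-3)/2\rfloor\}\qquad(d\geq23).
\]
Their pillar method sorts the sets of lines by \emph{base size}, the largest number of lines in the set that can be spanned by unit vectors with mutual inner products $-1/5$.
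They settled base size $6$.
Base sizes $3$ and $4$ are due to Lin and Yu~\cite{LY} and Cao et~al.~\cite{CKLY}.
The last case was settled by Yoshino, who repaired a gap in~\cite{LY} by proving the following.

\begin{theorem}[{\cite[Theorem~1.2]{Y}}]\label{thm:Y}
For base size $5$ and common angle $\arccos(1/5)$, there are at most $\max\{276,\lfloor(4d+36)/3\rfloor\}$ equiangular lines in dimension $d$.
\end{theorem}

We lower both terms of this bound, and the second becomes optimal.

\begin{theorem}\label{thm:main}
Let $M(d)$ be the maximum cardinality of a set of equiangular lines in dimension $d$ with common angle $\arccos(1/5)$ and base size $5$. Then, for $d\geq6$,
\[
\lfloor 4d/3\rfloor-1\leq M(d)\leq\max\{185,\lfloor 4d/3\rfloor-1\}.
\]
In particular, $M(d)=\lfloor 4d/3\rfloor-1$ for every $d\geq140$.
If moreover $3$ divides $d$, then the set attaining the maximum is unique up to isometry.
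\end{theorem}

A set of equiangular lines with common angle $\arccos(1/5)$ is of \emph{Dynkin type} if one of the graphs it induces (see Section~\ref{sec:notations}) has largest eigenvalue at most $2$.
Theorem~\ref{thm:main} follows by a rank computation from the next result.

\begin{theorem}\label{thm:structure}
Every set of more than $185$ equiangular lines with common angle $\arccos(1/5)$ and base size $5$ is of Dynkin type.
\end{theorem}

The main point here is the threshold.
Neumaier~\cite{N} showed that all sufficiently large sets with this angle are of Dynkin type, with a threshold in the thousands (see~\cite[Section~1]{CKLY}).
The recent proof of the Lemmens--Seidel conjecture by Ge and Liu~\cite{GL} shows that a set of more than $276$ lines which is not of Dynkin type has at most $d+81$ lines.
Either result, together with the rank computation, gives $M(d)$ for large $d$, the latter for $d\geq246$.
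Neither applies to sets with fewer than $276$ lines.

We do not determine $M(d)$ in all dimensions.
Proposition~\ref{prop:101} gives $M(d)\geq101$ for $d\geq23$, so the formula $\lfloor4d/3\rfloor-1$ fails for $23\leq d\leq76$, and the best threshold in Theorem~\ref{thm:structure} lies between $101$ and $185$.

Theorem~\ref{thm:Y} is proved by bounding each of ten pillars by about $27$.
To reach $185=5+10\cdot18$, we first show that in a counterexample no pillar, for any choice of base, contains an induced path on three vertices.
Such a path produces a short vector in the lattice generated by the lines.
This vector splits the lines into three parts, which we compare through their frame operators.
We use the pillars of~\cite{LS} and the projection inequality of Balla~\cite{B}.
Short lattice vectors were used in~\cite[Section~7]{Y} to rule out embeddings, and Djaljapayan, Liao and Yu~\cite[Section~2]{DLY} combine them with frame operators in dimension $18$.
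Merging several pillars into one set goes back to the galleries of~\cite{CKLY}.

Section~\ref{sec:notations} fixes notation.
Section~\ref{sec:frame} bounds the frame operator of a counterexample, and Section~\ref{sec:roots} studies its short vectors.
In Section~\ref{sec:A3} we exclude paths on three vertices.
Theorems~\ref{thm:main} and~\ref{thm:structure} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:101} discusses the remaining gap.

\section{Notations}\label{sec:notations}
We write $A(H)$ for the adjacency matrix of a graph $H$, and $I$, $J$ for the identity and all-ones matrices.
Disjoint unions of graphs are written additively.
The path and the cycle on $t$ vertices are $A_t$ and $C_t$.
The \emph{norm} of a vector $u$ is $(u,u)$.

Let $U$ be a set of $n$ equiangular lines with common angle $\arccos(1/5)$, and let $\Omega$ consist of the $2n$ vectors of norm $5/2$ on these lines.
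Vectors of $\Omega$ on different lines have inner product $\pm1/2$.
We make $\Omega$ a graph by joining two vectors when their inner product is $-1/2$, and we identify subsets of $\Omega$ with induced subgraphs.
A subset $H$ containing exactly one vector of each line is a \emph{graph induced by $U$}; its Gram matrix is $2I-A(H)+J/2$.
Conversely, a graph for which this matrix is positive semidefinite of rank $d$ gives a set of lines in dimension $d$.
The base size of $U$ is the clique number of $\Omega$.
Equivalently, it is the largest $a+b$ such that $H$ has an induced $K_a+K_b$, where $a,b\geq0$.

An integral combination of vectors of $\Omega$ is \emph{odd} or \emph{even} according to the sum of its coefficients.
Two odd vectors have inner product in $1/2+\Z$, and an even vector has integral inner product with every vector of $\Omega$.
A \emph{root} is an even vector of norm $2$.

If $h$ has norm $1/2$ and $(h,x)=\pm1/2$ for all $x\in\Omega$, then $U$ is of Dynkin type.
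Indeed, for $H=\{x:(h,x)=1/2\}$ the vectors $x-h$ have Gram matrix $2I-A(H)$.

\begin{definition}
For a triangle $T$ in $\Omega$, put $h_T:=\frac13\sum_{t\in T}t$ and
\[
R_T:=\{x\in\Omega\setminus T:(x,h_T)=1/2\},\qquad Y_T:=\{y\in\Omega:(y,h_T)=1/6\}.
\]
For $x\in T\cup R_T$, put $\rho_x:=x-h_T$.
\end{definition}

The vector $h_T$ has norm $1/2$.
Vertices of $R_T$ have no neighbor in $T$, vertices of $Y_T$ have exactly one, and $T\cup R_T\cup Y_T$ is a graph induced by $U$.
The vectors $\rho_x$ are orthogonal to $h_T$ and have Gram matrix $2I-A(T\cup R_T)$.
For $y\in Y_T$,
\begin{equation}\label{eq:third}
(\rho_x,y)=-2/3\ \text{ if $x$ and $y$ are adjacent},\qquad(\rho_x,y)=1/3\ \text{ otherwise}.
\end{equation}
If $Y_T$ is empty, then $U$ is of Dynkin type.
If the base size is $5$, then $R_T$ contains no triangle $T'$, because $T\cup(-T')$ would be a clique of order $6$.

A finite family of vectors $u$ with weights $\mu_u>0$ has \emph{mass} $\sum\mu_u$, \emph{sum} $s=\sum\mu_uu$ and \emph{frame operator} $F=\sum\mu_uuu^\top$.
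Weights are $1$ unless stated otherwise.
For symmetric matrices we put $\langle F,F'\rangle:=\tr(FF')$ and $\|F\|^2:=\langle F,F\rangle$.
For two families, $\langle F,F'\rangle=\sum\mu_u\mu_{u'}(u,u')^2$.
Hence the Cauchy--Schwarz inequality gives the following.

\begin{lemma}\label{lem:CS}
If two families have masses $m,m'$ and frame operators $F,F'$, and all inner products between them lie in $1/2+\Z$, then $m^2m'^2\leq16\|F\|^2\|F'\|^2$.
\end{lemma}

\begin{lemma}\label{lem:layer}
Let $Z\subset\Omega$ have $g$ vertices and $e$ edges, and let $v$ satisfy $(x,v)=1$ for all $x\in Z$.
Let $F$ and $s$ be the frame operator and the sum of the vectors $x-v/(v,v)$, $x\in Z$.
\begin{enumerate}
\item If $(v,v)=2$, then $\|F\|^2=4g+2e\leq6g$.
\item If $(v,v)=4$, then $(s,s)=g^2/4+2g-2e$ and $\|F\|^2=g^2/16+5g+e\leq3g^2/16+6g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Gram matrices are $2I-A(Z)$ and $2I-A(Z)+J/4$, respectively.
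This gives the equalities, and the inequalities follow from $(s,s)\geq0$.
\end{proof}

We call $U$ \emph{exceptional} if it has exactly $186$ lines, has base size $5$, and is not of Dynkin type.
Our goal is to show that no such set exists.
\emph{In Sections~\ref{sec:frame}--\ref{sec:A3}, $U$ is assumed to be exceptional.}

\section{The largest eigenvalue of the frame operator}\label{sec:frame}
Fix a graph $H$ induced by $U$.
Inequality~\eqref{eq:Balla} below is a case of~\cite[Theorem~2.1]{B}; we include its short derivation.

\begin{lemma}\label{lem:lambda}
For every non-zero vector $v$, we have $\sum_{x\in H}(x,v)^2<\frac{125}{4}(v,v)$.
Moreover, $|R_T|\leq44$ for every triangle $T$.
\end{lemma}
\begin{proof}
Let $F$ be the frame operator of $H$.
Take a triangle $T$, and put $\ell:=3+|R_T|$. Then
\begin{equation}\label{eq:hFh}
h_T^\top Fh_T=\frac{\ell}{4}+\frac{186-\ell}{36}=\frac{186+8\ell}{36}.
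\end{equation}
The graph $T\cup R_T$ has spectral radius at most $2$, so the frame operator of the vectors $\rho_x$ has eigenvalues at most $4$.
Choosing $y\in Y_T$, we get $\ell/9\leq\sum(\rho_x,y)^2\leq10$ from~\eqref{eq:third}.
Thus $\ell\leq90$ and $h_T^\top Fh_T<26$.

Let $u$ be a unit eigenvector for the largest eigenvalue $\lambda$ of $F$, and suppose $\lambda\geq125/4$.
The matrices $xx^\top$ $(x\in H)$ have Gram matrix $6I+J/4$, with inverse $(I-J/210)/6$.
Projecting a symmetric matrix $W$ onto their span, we obtain
\[
\sum_{x\in H}(x^\top Wx)^2-\frac1{210}\Big(\sum_{x\in H}x^\top Wx\Big)^2\leq6\|W\|^2.
\]
For $y\in\Omega$, put $c:=(u,y)$ and $W:=(uy^\top+yu^\top)/2$.
The inequality becomes $\lambda/4+6c^2-\lambda^2c^2/210\leq15/2+3c^2$, that is,
\begin{equation}\label{eq:Balla}
(u,y)^2\Big(\frac{2\lambda^2}{105}-12\Big)\geq\lambda-30.
\end{equation}
Summing over $y\in H$ gives $\lambda^3-10395\lambda+292950\geq0$.
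This cubic is convex for $\lambda>0$ and negative at $125/4$ and at $60$.
Hence $\lambda>60$, and~\eqref{eq:Balla} yields $\lambda(u,y)^2\geq\frac{105}{2}(1-30/\lambda)>26$ for all $y\in\Omega$.

A clique of order $5$ contains a triangle $T$ on which $(u,\cdot)$ has constant sign.
For this triangle, $h_T^\top Fh_T\geq\lambda(u,h_T)^2>26$, a contradiction.
Therefore $\lambda<125/4$.
Now~\eqref{eq:hFh} gives $186+8\ell<36\cdot125/8$ for every triangle, so $\ell\leq47$.
\end{proof}

\section{Roots}\label{sec:roots}
For a root $\alpha$, put $X_\alpha:=\{x\in\Omega:(x,\alpha)=1\}$.

\begin{lemma}\label{lem:root}
Let $\alpha$ be a root.
Then $(x,\alpha)\in\{0,\pm1\}$ for all $x\in\Omega$, the graph $X_\alpha$ has no induced $A_3$, and $|X_\alpha|\leq22$.
\end{lemma}
\begin{proof}
The integer $(x,\alpha)$ has absolute value at most $\sqrt5$.
If it equals $2$, then $h:=x-\alpha$ is an odd vector of norm $1/2$.
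Then $(h,y)=\pm1/2$ for all $y\in\Omega$, and $U$ is of Dynkin type.
This proves the first claim.

Let $X_\alpha$ have $k$ vertices and $e$ edges.
Lemma~\ref{lem:lambda} gives $k\leq62$.
The $186-k$ vertices of $H$ orthogonal to $\alpha$ have a frame operator $F_0$ with $\|F_0\|^2=(186-k)(210-k)/4$.
Applying Lemma~\ref{lem:CS} to them and to the vectors $x-\alpha/2$ $(x\in X_\alpha)$, we obtain
\begin{equation}\label{eq:k}
k^2(186-k)\leq4(4k+2e)(210-k).
\end{equation}
Since $4k+2e\leq6k$, this gives $(k-24)(186-k)\leq576$.
Hence $k\leq27$ for every root.

Suppose that $z_1,-z_2,z_3$ is an induced path in $X_\alpha$.
Then $(z_i,z_j)=1/2$ for $i\neq j$, and $v:=z_1+z_3-\alpha$ is an even vector of norm $4$ with $(v,z_i)=2$ for all $i$.
The three vectors $\alpha_{ij}:=z_i+z_j-v$ $(i<j)$ are roots orthogonal to $v$, and none is orthogonal to any $z_l$.
For $x\in\Omega$ other than the $\pm z_l$, we have $(x,z_l)=\pm1/2$, and so the following hold.
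\begin{itemize}
\item If $x$ is orthogonal to all three roots, then the $(x,z_l)$ are equal, and $(x,v)=\pm1$.
\item If $x$ is orthogonal to exactly two of them, then the $(x,z_l)$ are not all equal, and $(x,v)=0$.
\end{itemize}
Let $g$ and $p$ count the lines of these two kinds.
Let $q$ count the remaining lines other than those of $z_1,z_2,z_3$.
Then $g+p+q=183$.
Since $|X_{\alpha_{ij}}|\leq27$, we have $p+2q\leq3\cdot24$, and hence $g\geq111$.
On the other hand, $g+12\leq\sum_{x\in H}(x,v)^2<125$, so $g\leq112$.

Let $\Gamma$ consist of the $g$ vertices of the first kind with $(y,v)=1$, and let $Z$ consist of the vertices of the second kind in one $X_{\alpha_{ij}}$.
For $x\in Z$ and $y\in\Gamma$, we have $(x-\alpha_{ij}/2,\,y-v/4)=(x,y)$.
So Lemmas~\ref{lem:CS} and~\ref{lem:layer} give $|Z|\leq18+576/g<24$.
Thus $p\leq69$ and $2(p+q)\leq69+72$.
It follows that $g+p+q\leq112+70<183$, a contradiction.

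Finally, $X_\alpha$ has no triangle.
Indeed, the three vectors $x-\alpha/2$ would sum to zero, while each has inner product $\pm1/2$ with a vertex orthogonal to $\alpha$.
Hence all degrees in $X_\alpha$ are at most $1$, and $2e\leq k$.
Now~\eqref{eq:k} gives $(k-20)(186-k)\leq480$, so $k\leq22$.
\end{proof}

If $x_1,x_2,x_3$ is an induced path in $R_T$, then
$\rho_{x_1}+\rho_{x_2}+\rho_{x_3}=x_1+x_2+x_3-3h_T$
is a root.
This lets us restrict the graphs $R_T$.

\begin{corollary}\label{cor:paths}
For every triangle $T$, each component of $R_T$ is a path with at most $4$ vertices.
\end{corollary}
\begin{proof}
Suppose that $c\in R_T$ has three neighbors $x_1,x_2,x_3$ in $R_T$.
They are pairwise non-adjacent.
For the root $\alpha=\rho_{x_1}+\rho_c+\rho_{x_2}$, the vertices $x_1,-x_3,x_2$ form an induced path in $X_\alpha$, contrary to Lemma~\ref{lem:root}.
So the components are paths and cycles.
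On a cycle the vectors $\rho_x$ sum to zero, so its length is a multiple of $3$ by~\eqref{eq:third}.
As $R_T$ has no triangle, it remains to exclude an induced path $x_1,\ldots,x_5$.

Write $\rho_i:=\rho_{x_i}$, $\rho_6:=-\rho_1-\cdots-\rho_5$, and $\alpha_i:=\rho_i+\rho_{i+1}+\rho_{i+2}$ for $i=1,2,3$.
These three roots are non-orthogonal to $3$, $4$ and $3$ vertices of the path, respectively.
By Lemma~\ref{lem:root}, at most $3\cdot22-10=56$ vertices of $Y_T$ are non-orthogonal to some $\alpha_i$.

By~\eqref{eq:third}, the neighbors on the path of any other $y\in Y_T$ are $\{x_1,x_4\}$, $\{x_2,x_5\}$ or $\{x_3\}$.
Thus $(y,\rho_i)=(y,\rho_{i+3})=-2/3$ for some $i\in\{1,2,3\}$.
Let $t$ be the neighbor of $y$ in $T$, and put $w:=(h_T-\rho_t-\rho_i-\rho_{i+3})/3$.
Then $(y,w)=(w,w)=13/18$.
For fixed $t$ and $i$, the vectors $y-w$ therefore have norm $16/9$ and mutual inner products at most $-2/9$.
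Their sum has non-negative norm, so there are at most $9$ of them.
Altogether $186\leq3+44+56+9\cdot9=184$, a contradiction.
\end{proof}

\section{Excluding paths on three vertices}\label{sec:A3}
This section proves the key step.

\begin{theorem}\label{thm:key}
For every triangle $T$, each component of $R_T$ is $K_1$ or $K_2$.
\end{theorem}

An induced $A_3$ will divide the lines into a set $X_\alpha$ and two sets of the kind considered in Lemma~\ref{lem:layer}~(ii).
We bound the frame operator of such a set in Subsection~\ref{subsec:1} when it contains a triangle, and in Subsection~\ref{subsec:2} when it does not.

\subsection{Four pillars with weights}\label{subsec:1}
The bound is improved by adding to each pillar some odd vectors that need not belong to $\Omega$.

\begin{lemma}\label{lem:four}
Let $y_1,\ldots,y_4$ be odd vectors of norm $5/2$ with mutual inner products $-1/2$, and let $v$ be their sum.
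For each $i$, let $P_i$ be a set of vertices $x\in\Omega$ with $(x,y_i)=-1/2$ and $(x,y_j)=1/2$ for $j\neq i$.
Assume that each of the graphs $P_i$ is isomorphic to an induced subgraph of some $R_T$.
Put $m:=\sum|P_i|$. Then the following hold.
\begin{enumerate}
\item $m\leq84$.
\item There is a weighted family of mass $m$, consisting of odd vectors $z$ in the span of the $y_i$ and the $P_i$, such that the frame operator $F$ of the vectors $z-v/4$ satisfies $\|F\|^2\leq m(m+836)/48$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $n_i:=|P_i|$, $h_i:=(v-y_i)/3$ and $\eta_i:=h_i-v/4$.
For $i\neq j$ we have
\[
(h_i,h_j)=1/6,\qquad(\eta_i,\eta_i)=1/4,\qquad(\eta_i,\eta_j)=-1/12.
\]
The vectors $x-h_i$ $(x\in P_i)$ are orthogonal to $y_1,\ldots,y_4$ and have Gram matrix $2I-A(P_i)$.
By Corollary~\ref{cor:paths}, each component of $P_i$ is a path $A_t$ with $t\leq4$.
Let $\rho_1,\ldots,\rho_t$ be its vectors $x-h_i$ in order, and attach to it the following family of mass $t$.
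The last two columns refer to its frame operator and its sum.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
t&\text{vectors and weights}&\|F\|^2&(s,s)\\\hline
1&\rho_1\text{ with weight }1&4&2\\
2&\rho_1,\ \rho_2,\ -\rho_1-\rho_2\text{ with weight }\frac23&8&0\\
3&\rho_1,\ \rho_3,\ -\rho_1-\rho_2,\ -\rho_2-\rho_3\text{ with weight }\frac58;\ \rho_2\text{ with weight }\frac12&\frac{103}{8}&\frac98\\
4&\text{all }\rho_j,\text{ all }-\rho_j-\rho_{j+1},\text{ and }\rho_1+\rho_2+\rho_3+\rho_4\text{ with weight }\frac12&17&1
\end{array}
\]
Every listed vector $u$ has norm $2$, and its coefficient sum is $1$ modulo $3$.
Since $3h_i$ is odd, $h_i+u$ is odd.
Let $F_i$ and $s_i$ be the frame operator and the sum of the union of these families over the components of $P_i$.
Different components span orthogonal subspaces, so the table gives
\begin{equation}\label{eq:weights}
\|F_i\|^2+\tfrac13(s_i,s_i)\leq\tfrac{14}{3}n_i,\qquad
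\|F_i\|^2+\tfrac16(s_i,s_i)\leq\tfrac{209}{48}n_i.
\end{equation}

(i) Let $u$ and $u'$ come from $P_i$ and $P_j$ with $i\neq j$.
Then $(u,u')=(h_i+u,h_j+u')-1/6\in1/3+\Z$, and hence $(u,u')^2+\frac13(u,u')\geq\frac29$.
Summing with weights and using the Cauchy--Schwarz inequality, we get
\[
\tfrac29n_in_j\leq\langle F_i,F_j\rangle+\tfrac13(s_i,s_j)\leq\tfrac{14}{3}\sqrt{n_in_j}.
\]
So $n_in_j\leq441$.
Let $a\leq44$ be the largest $n_i$.
If $a\leq21$, then $m\leq84$.
Otherwise $m\leq a+1323/a\leq84$.

(ii) Take the vectors $z=h_i+u$ with the above weights, so that $z-v/4=\eta_i+u$.
Since each $\eta_i$ is orthogonal to every $u$,
\[
\|F\|^2=\Big\|\sum_i n_i\eta_i\eta_i^\top\Big\|^2+2\sum_{i,j}(\eta_i,\eta_j)(s_i,s_j)+\Big\|\sum_iF_i\Big\|^2.
\]
The first term equals $m^2/48+\frac1{72}\sum_{i<j}(n_i-n_j)^2$.
The second is at most $\frac23\sum_i(s_i,s_i)$.
The third equals $4\sum_i\|F_i\|^2-\sum_{i<j}\|F_i-F_j\|^2$.
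The matrix $F_i-F_j$ has trace $2(n_i-n_j)$ and rank at most $84$, so $\|F_i-F_j\|^2\geq(n_i-n_j)^2/21$.
With~\eqref{eq:weights}, we conclude that $\|F\|^2\leq m^2/48+209m/12$.
\end{proof}

\subsection{The triangle-free case}\label{subsec:2}
\begin{lemma}\label{lem:free}
Let $Q$ be a clique of order $4$ in $\Omega$, and let $v$ be a vector of norm $4$ orthogonal to $Q$.
Let $\Gamma\subset\Omega$ be a triangle-free set of $g$ vertices $x$, each with $(x,v)=1$ and $\sum_{q\in Q}(x,q)=0$.
Then $g\leq92$, and the frame operator $F$ of the vectors $u_x:=x-v/4$ $(x\in\Gamma)$ satisfies $\|F\|^2\leq g(g+240)/16$.
\end{lemma}
\begin{proof}
The three partitions of $Q$ into two pairs give mutually orthogonal vectors $e_1,e_2,e_3$ of norm $1/3$, each of the form $(q+q'-q''-q''')/6$.
Every $x\in\Gamma$ has exactly two neighbors in $Q$.
Hence the projection of $u_x$ onto the span of the $e_j$ is one of the six vectors $\pm e_j$.
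This partitions $\Gamma$ into classes $W_j^{\pm}$.

We claim that every $y\in\Gamma$ has at most $20$ neighbors in $\Gamma$.
We may assume $y\in W_1^+$.
As $\Gamma$ is triangle-free, the vectors $r_x:=u_x+u_y/3$, for the neighbors $x$ of $y$, are mutually orthogonal and have norm $2$.
They are also orthogonal to $u_y$, which has norm $9/4$.
If $x\in W_j^\pm$ with $j\neq1$, then $(r_x,e_j)=\pm1/3$.
Bessel's inequality for $e_j$ shows that there are at most $6$ such neighbors for each $j$.
Let $a\leq12$ be their total number, and let $b$ be the number of the other neighbors.
We have $(r_x,e_1)=1/9$ for the former and $|(r_x,e_1)|\geq2/9$ for the latter.
Bessel's inequality for $e_1$ gives
\[
\frac{a+4b}{162}+\frac4{81}\leq\frac13.
\]
Thus $a+4b\leq46$ and $4(a+b)\leq82$, which proves the claim.

So $\Gamma$ has at most $10g$ edges.
Lemma~\ref{lem:layer}~(ii) now gives the bound on $\|F\|^2$.
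It also gives $(s,s)\geq g^2/4-18g$ for $s:=\sum_xu_x$.

For a class with $w$ vertices, the sum of the vectors $u_x\mp e_j$ has norm at most $w^2/4+2w-w^2/3=2w-w^2/12$.
In particular $w\leq24$.
Put $p_j:=|W_j^+|+|W_j^-|$ and $d_j:=|W_j^+|-|W_j^-|$, so that $|d_j|\leq48-p_j$.
Summing over the six classes, we obtain
\begin{align*}
(s,s)&\leq6\sum_{\text{classes}}\Big(2w-\frac{w^2}{12}\Big)+\frac13\sum_jd_j^2
=12g-\frac14\sum_jp_j^2+\frac1{12}\sum_jd_j^2\\
&\leq4g+576-\frac16\sum_jp_j^2\leq4g+576-\frac{g^2}{18}.
\end{align*}
Hence $\frac{11}{36}g^2-22g-576\leq0$, and $g\leq92$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}
Suppose that $x_1,x_2,x_3$ is an induced path in $R_T$.
Then $Q:=T\cup\{-x_2\}$ is a clique. Put
\[
v_1:=\sum_{q\in Q}q,\qquad v_2:=x_1-x_3,\qquad\alpha:=x_1+x_3-v_1.
\]
These are mutually orthogonal even vectors of norms $4$, $4$ and $2$.
Both $v_2$ and $\alpha$ are orthogonal to $Q$, and $x_1,x_3\in X_\alpha$.
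If $x\in\Omega$ is orthogonal to $\alpha$, then $(x,v_1)=(x,x_1)+(x,x_3)$.
So one of $(x,v_1)$ and $(x,v_2)$ is $\pm1$, and the other is $0$.
Therefore the sets
\[
\Gamma_i:=\{x\in\Omega:(x,\alpha)=0,\ (x,v_i)=1\}\qquad(i=1,2)
\]
satisfy $\Gamma_1\perp v_2$, $\Gamma_2\perp v_1$ and, by Lemma~\ref{lem:root},
\begin{equation}\label{eq:164}
|\Gamma_1|+|\Gamma_2|=186-|X_\alpha|\geq164.
\end{equation}

The set $\Gamma_1$ contains $Q$, and each of its other vertices has exactly one neighbor in $Q$.
Those adjacent to $q$ lie in $R_{Q\setminus\{q\}}$.
So Lemma~\ref{lem:four} applies with $\{y_1,\ldots,y_4\}=Q$ and $m_1:=|\Gamma_1|-4\leq84$.
It gives a family of odd vectors $z$, all orthogonal to $v_2$.
For any odd vector $z'$ orthogonal to $v_1$, we have
\begin{equation}\label{eq:cross}
(z-v_1/4,\ z'-v_2/4)=(z,z')\in1/2+\Z.
\end{equation}

First assume that $\Gamma_2$ is triangle-free, and put $g:=|\Gamma_2|$.
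By~\eqref{eq:cross} and Lemmas~\ref{lem:CS}, \ref{lem:four} and~\ref{lem:free},
\[
\Big(1+\frac{836}{m_1}\Big)\Big(1+\frac{240}{g}\Big)\geq48,\qquad m_1+g\geq160,\quad m_1\leq84,\quad g\leq92.
\]
The product is log-convex and decreasing in each variable.
So on this region it is largest at $(m_1,g)=(68,92)$ or $(84,76)$.
However,
\[
904\cdot332=300128<300288=48\cdot68\cdot92,\qquad920\cdot316=290720<306432=48\cdot84\cdot76.
\]
This is a contradiction.

Next assume that $\Gamma_2$ contains a triangle $\{y_1,y_2,y_3\}$, and put $y_4:=v_2-y_1-y_2-y_3$.
These four vectors satisfy the hypothesis of Lemma~\ref{lem:four} with $v=v_2$.
The vertices $-x_1$ and $x_3$ are adjacent to each other and to all of $\Gamma_2$.
Put $T_i:=\{-x_1,x_3,y_i\}$ for $i\leq3$.

For distinct $i,j\leq3$, the vertex $-y_j$ has at most two neighbors in $R_{T_i}$ by Corollary~\ref{cor:paths}.
Hence at most one vertex of $\Gamma_2$ outside the triangle is adjacent to both $y_i$ and $y_j$.
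Discard the triangle and these at most three vertices.
Among the remaining vertices of $\Gamma_2$, let $P_i$ $(i\leq3)$ consist of those adjacent to $y_i$, and let $P_4$ consist of the rest.
Then $-P_i\subset R_{T_i}$ for $i\leq3$, and $P_4\subset R_{\{y_1,y_2,y_3\}}$.
Also $(x,y_4)$ equals $1/2$ on $P_1\cup P_2\cup P_3$ and $-1/2$ on $P_4$.

So Lemma~\ref{lem:four} applies with $m_2:=\sum|P_i|\geq|\Gamma_2|-6$, and its vectors are orthogonal to $v_1$.
From~\eqref{eq:164}, \eqref{eq:cross} and Lemma~\ref{lem:CS},
\[
\Big(1+\frac{836}{m_1}\Big)\Big(1+\frac{836}{m_2}\Big)\geq144,\qquad m_1+m_2\geq154,\quad m_1,m_2\leq84.
\]
As before, the product is largest when $\{m_1,m_2\}=\{70,84\}$.
Its value there is $906\cdot920/5880<142$, again a contradiction.
\qed

\section{Proofs of the main theorems}\label{sec:proof}
Let $U$ have base size $5$, and let $B=\{b_1,\ldots,b_5\}$ be a clique in $\Omega$.
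The \emph{$(5,2)$-pillar} $P_{ij}$ consists of the vertices whose neighbors in $B$ are exactly $b_i$ and $b_j$.
We need one result of Lemmens and Seidel, in the form given in~\cite[Theorem~3.4~(i)]{Y}.

\begin{theorem}[{\cite[Section~5]{LS}}]\label{thm:LS}
If a $(5,2)$-pillar is isomorphic to $aK_2+bK_1$ and another $(5,2)$-pillar contains an edge, then $2a+b\leq18$.
\end{theorem}

\begin{proposition}\label{prop:none}
There is no exceptional set.
\end{proposition}
\begin{proof}
Let $U$ be exceptional.
Each line outside $B$ contains a vertex $x$ with at most two neighbors in $B$.
If $x$ had none, then $B\cup\{-x\}$ would be a clique.
If its only neighbor were $b_1$, say, then $x,-b_2,-b_1$ would be an induced path in $R_{\{b_3,b_4,b_5\}}$, contrary to Theorem~\ref{thm:key}.
So the ten $(5,2)$-pillars contain $181$ vertices in total.

The pillar $P=P_{ij}$ lies in $R_T$ for $T=B\setminus\{b_i,b_j\}$.
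By Theorem~\ref{thm:key}, it is isomorphic to some $aK_2+bK_1$.
For $x\in P$, the vector $\bar x:=x-h_T$ is orthogonal to $B$.
Let $s_P$ be the sum of the $\bar x$ over the $b$ isolated vertices of $P$, so that $(s_P,s_P)=2b$.
For distinct pillars $P$ and $Q$, put $\ve_{PQ}:=1$ if their index pairs meet, and $\ve_{PQ}:=-1$ otherwise.
The corresponding vectors $h_T$ have inner product $\ve_{PQ}/6$. Hence
\begin{equation}\label{eq:pillars}
\ve_{PQ}(\bar x,\bar y)\in\{1/3,-2/3\}\qquad(x\in P,\ y\in Q).
\end{equation}

Fix $y\in Q$, and let $\nu$ be the number of isolated $x\in P$ giving the value $-2/3$.
The projection of $\bar y$ onto the plane spanned by an edge of $P$ has norm at least $2/9$.
So Bessel's inequality gives
\begin{equation}\label{eq:nu}
4a+b+3\nu\leq36,\qquad\text{and hence}\qquad
\ve_{PQ}(s_P,\bar y)=\frac b3-\nu\geq\frac23(|P|-18).
\end{equation}

From now on let $P$ be a largest pillar, say $P=P_{12}$.
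Then $|P|\geq19$, so the other pillars have no edges by Theorem~\ref{thm:LS}.
Let $\delta$ be the minimum of $\ve_{PQ}(s_P,\bar y)$ over all $Q\neq P$ and $y\in Q$.
Then $\delta\geq\frac23(|P|-18)>0$.
Since $\ve_{PQ}(s_P,s_Q)\geq\delta|Q|$, the Cauchy--Schwarz inequality gives $\delta^2|Q|\leq4|P|$.
If $|P|\geq22$, this forces $|Q|\leq12$ for every $Q\neq P$, and the total is at most $44+9\cdot12<181$.
So $19\leq|P|\leq21$.

Divide the other pillars into the triples
\[
\{P_{13},P_{24},P_{34}\},\qquad\{P_{14},P_{25},P_{45}\},\qquad\{P_{15},P_{23},P_{35}\}.
\]
Any two members $Q,Q'$ of a triple satisfy $\ve_{PQ}\ve_{PQ'}=-\ve_{QQ'}$.
Some triple $Q_1,Q_2,Q_3$, with orders $n_1\geq n_2\geq n_3$, has $m:=n_1+n_2+n_3\geq54$.
Put
\[
s:=\sum_i\ve_{PQ_i}s_{Q_i},\qquad c_{ij}:=\ve_{Q_iQ_j}(s_{Q_i},s_{Q_j}),\qquad c:=c_{12}+c_{13}+c_{23}.
\]
Then $(s,s_P)\geq\delta m$ and $(s,s)=2m-2c$. Therefore
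\begin{equation}\label{eq:delta}
\delta^2m^2\leq4b(m-c).
\end{equation}
By~\eqref{eq:nu}, $c_{ij}\geq\frac23(n_i-18)n_j$. Thus
\[
\tfrac32c\geq(n_1-18)n_2+(n_1+n_2-36)n_3\geq0,
\]
and~\eqref{eq:delta} gives $\delta^2\leq4\cdot21/54<16/9$.
Hence $\delta<4/3$ and $|P|=19$.
If $P$ had no edge, then~\eqref{eq:nu} would give $\nu\leq5$ and $\delta\geq4/3$.
So $P$ has an edge, and $b\leq17$.
By Theorem~\ref{thm:LS}, every other pillar has at most $18$ vertices, and hence exactly $18$.
Now~\eqref{eq:delta}, with $\delta\geq2/3$ and $m=54$, gives $1296\leq68(54-c)$.
Thus $c<35$.

Let $\{i,j,l\}=\{1,2,3\}$, and apply~\eqref{eq:nu} to $Q_i$ and a vertex $y\in Q_j$.
We get $\nu\leq6$ and $\ve_{Q_iQ_j}(s_{Q_i},\bar y)=6-\nu$.
If $\nu=6$, then equality holds in Bessel's inequality, so $\bar y$ lies in the span of the $\bar x$ with $x\in Q_i$.
Suppose that this happens for some $y\in Q_j$ and for some $y'\in Q_l$.
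If $r$ vertices of $Q_i$ give the value $-2/3$ with both, then
\[
(\bar y,\bar y')=\frac12\sum_{x\in Q_i}(\bar y,\bar x)(\bar y',\bar x)=\pm\frac{r-2}{2}.
\]
This contradicts~\eqref{eq:pillars}.
So $\nu\leq5$ throughout $Q_j$ or throughout $Q_l$, which gives $c_{ij}\geq18$ or $c_{il}\geq18$.
As $i$ is arbitrary, at least two of the non-negative numbers $c_{12},c_{13},c_{23}$ are at least $18$.
Hence $c\geq36$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that $U$ has base size $5$ and at least $186$ lines, and is not of Dynkin type.
Fix a clique $B$ of order $5$.
Choose a subset $U'$ of $186$ lines containing the lines of $B$ and, for each of the ten triangles $T\subset B$, a line meeting $Y_T$.
It has base size $5$, so it is of Dynkin type by Proposition~\ref{prop:none}.

Let $H'$ be a graph induced by $U'$ with largest eigenvalue at most $2$.
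Since $H'$ contains no $K_4$, the lines of $B$ induce $K_3+K_2$ in it.
This triangle is $T$ or $-T$ for some $T\subset B$.
It has eigenvalue $2$, so it is a component of $H'$.
Then no line of $U'$ meets $Y_T$, contrary to the choice of $U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a graph on $n$ vertices with largest eigenvalue at most $2$, and let $t$ of its components have eigenvalue $2$.
By the Perron--Frobenius theorem, the kernel of $2I-A(H)$ has a basis of $t$ non-negative vectors.
As $2I-A(H)$ and $J$ are positive semidefinite, $2I-A(H)+J/2$ has rank $n-t+1$ if $t\geq1$, and rank $n$ if $t=0$.

Write $d=3t+j$ with $t\geq2$ and $j\in\{0,1,2\}$.
The graph $K_3+(t-1)C_4+jK_1$ gives $4t+j-1=\lfloor4d/3\rfloor-1$ lines in dimension $d$, with base size $5$.
This is the lower bound.

Now let $U$ have base size $5$ and $n\geq186$ lines in dimension $d$.
By Theorem~\ref{thm:structure}, it induces a graph $H$ as in the first paragraph.
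This graph contains an induced $K_3+K_2$ but no $2K_3$.
So exactly one component is a triangle, and every other component with eigenvalue $2$ has at least $4$ vertices.
Hence $n\geq4t-1$ and $d\geq n-t+1$, which give $3n\leq4d-3$.
This is the upper bound.

Finally, if $3\mid d$ and $d\geq140$, then an extremal set has $n=4d/3-1\geq187$ lines.
Both inequalities are then equalities, so $H=K_3+(d/3-1)C_4$.
\end{proof}

\section{The remaining dimensions}\label{sec:101}
Some constant is needed in Theorems~\ref{thm:main} and~\ref{thm:structure}.

\begin{proposition}\label{prop:101}
In dimension $23$, there is a set of $101$ equiangular lines with common angle $\arccos(1/5)$ and base size $5$.
It is not of Dynkin type.
\end{proposition}
\begin{proof}
The Higman--Sims graph $G$ is triangle-free and $22$-regular, with spectrum $22^1,2^{77},(-8)^{22}$.
Its vertex set splits into two copies $V_1,V_2$ of the Hoffman--Singleton graph (see~\cite{H}).
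The latter is $7$-regular on $50$ vertices, with smallest eigenvalue $-3$.
The matrix $2I-A(G)+J/2$ has spectrum $30^1,10^{22},0^{77}$, so it is the Gram matrix of $100$ vectors in dimension $23$.

Let $\chi$ equal $-1/2$ on $V_1$ and $1/2$ on $V_2$.
It is an eigenvector of this matrix with eigenvalue $10$.
So the vector $z:=\frac1{10}\sum_x\chi(x)x$ satisfies $(z,x)=\chi(x)$ and $(z,z)=5/2$.
Adding $z$ gives $101$ lines.

Since $G$ is triangle-free, its lines have base size at most $4$, and so the $101$ lines have base size at most $5$.
An edge of $V_1$ forms a triangle with $z$, and has no neighbor among $20$ vertices of $V_2$.
By Hoffman's bound, independent sets in $V_2$ have at most $15$ vertices, so these $20$ vertices contain an edge.
We obtain an induced $K_3+K_2$, and the base size is $5$.
By the last proof, a set of Dynkin type with base size $5$ in dimension $23$ has at most $29$ lines.
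\end{proof}

The number $185$ is also a natural limit for counting in the pillars of one base.
In the set of $276$ lines, each of the ten pillars with respect to a clique of order $6$ is $9K_3$ (see~\cite{GS,LS}).
Delete one vertex of the clique and one vertex of each of these $90$ triangles.
This leaves $185$ lines, not of Dynkin type, and a clique $B$ of order $5$ such that no clique of order $6$ uses three lines of $B$.
Any further improvement must therefore use the absence of other cliques of order $6$.

\begin{question}
What is the largest set of equiangular lines with common angle $\arccos(1/5)$ and base size $5$ that is not of Dynkin type?
Its cardinality lies between $101$ and $185$.
\end{question}

\end{document}
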